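\documentclass[a4paper,twoside,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\RCA}{\mathsf{RCA}_0}
\newcommand{\WKL}{\mathsf{WKL}_0}
\newcommand{\TT}{\mathsf{TT}}
\newcommand{\Perf}{\mathsf{Perf}}
\newcommand{\CK}{\omega_1^{\mathrm{CK}}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\da}{{\downarrow}}

\begin{document}

\title[The Strength of Perfect Subsets]{On The Exact Strength of Perfect Subsets of Sets with Positive Measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chong, Li, Wang and Yang showed that a set of positive measure has a perfect subset which does not compute a prescribed non-computable set. We prove that, for the problem of choosing an element from each set in an arbitrary sequence of finite sets, perfect subsets are exactly as weak as random reals, at every level of the hyperarithmetic hierarchy. This fails for sequences of infinite sets and for general closed classes. We then show that for each $n\ge 2$ the existence of perfect subtrees of positive $\Delta^0_n$ trees has the same $\Pi^1_1$ consequences as $B\Sigma^0_n$. The case $n=2$ answers a question of the same authors.
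\end{abstract}

\maketitle

\section{Introduction}

A random oracle is of little help with most problems of computability theory. Almost no real computes a given non-computable set, a completion of Peano arithmetic, or a member of a deep $\Pi^0_1$ class. So every set of positive measure (every \emph{positive} set) has members that do none of these things. Chong, Li, Wang and Yang \cite{CLWY} asked how much of this weakness is shared by the perfect subsets of a positive set. Their main theorem \cite[Theorem 2.5]{CLWY} says that every positive tree, however complicated, has a perfect subtree which does not compute a given non-computable set.

Further weakness properties have since been found one at a time. Patey showed that PA degrees can be avoided (see \cite{BW}). Barmpalias and Wang \cite{BW} avoided a cone and the PA degrees with a subtree that is itself positive; see also the independent work of Greenberg, Miller and Nies \cite{GMN}. Barmpalias and Zhang \cite{BZ} built a perfect incompressible tree lying in no deep $\Pi^0_1$ class. On the other hand, there is a positive tree of which almost no oracle computes a perfect subtree \cite{BW,HJS}. Thus perfect subsets are in general stronger than members.

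In Section \ref{s:computability} we identify a large class of problems on which the two have exactly the same strength. A \emph{finite choice problem} is a sequence $C=(C_n)_{n\in\omega}$ of non-empty finite subsets of $\omega$, and a \emph{solution} is a function $f$ with $f(n)\in C_n$ for all $n$. No effectiveness and no bound on $|C_n|$ is assumed. We prove that every positive tree has a perfect subtree $P$ such that, for each computable ordinal $\alpha$, the jump $P^{(\alpha)}$ computes a solution of $C$ only if $X^{(\alpha)}$ does so for almost every $X$. Moreover $P^{(\alpha)}\equiv_T P\oplus\emptyset^{(\alpha)}$ and $\omega_1^P=\CK$. Cone avoidance and PA avoidance for all these jumps are special cases, as is the avoidance of all deep classes. We show that the theorem fails for infinite sets $C_n$, for closed classes that are not products, and for positive $P$. For positive $P$ we extend the theorem of Barmpalias and Wang to all problems with $|C_n|$ bounded.

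In Section \ref{s:RevMath} we use the same method in weak arithmetic. We show that the perfect subtree principle for positive $\Delta^0_n$ trees implies $B\Sigma^0_n$ and is $\Pi^1_1$-conservative over it, for every $n\geq2$. This answers \cite[Question 4.3]{CLWY} in the negative.

A recent preprint of Wang \cite{Wang} studies the jumps and iterated jumps of perfect subtrees of positive trees of given complexity. We have seen only its abstract and opening remarks. We therefore claim no priority for those of our statements that concern only the degrees of finite jumps.

Our notation is as follows. Trees are subsets of $2^{<\omega}$ closed under initial segments. For a tree $T$, $[T]$ is its set of paths, $T(h)=T\cap 2^h$, and $T_\sigma$ consists of the nodes of $T$ comparable with $\sigma$. A non-empty tree is \emph{pruned} if it has no maximal node, and \emph{perfect} if each node has two incomparable extensions. It is \emph{solid} if $\mu([T_\sigma])>0$ for all $\sigma\in T$. Perfect sets are identified with perfect trees.

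A \emph{stem} is a non-empty set $F\subseteq 2^h$, and $h=\hgt(F)$ is its \emph{height}. We write $E\sqsupseteq F$ if $\hgt(E)\geq\hgt(F)$ and $F=\{\tau\uh\hgt(F):\tau\in E\}$. By $\Phi^{E\oplus Z}(n)\da$ we mean that the computation from $Z$ and the downward closure of $E$ halts within $\hgt(E)$ steps and asks only about strings of length at most $\hgt(E)$. Such computations persist under $\sqsupseteq$, and every computation from a pruned tree $P$ is a computation from some level $P(h)$. For background see \cite{DH} on randomness, \cite{Sacks} on hyperarithmetic theory, and \cite{HP,Simpson} on subsystems of arithmetic.

\section{The Computational Strength of Perfect Subsets}\label{s:computability}

The forcing arguments of \cite{CLWY,BW} shrink an infinite reservoir at each step. We instead shrink the given tree once, as in Lusin's theorem, so that all the reservoirs we may need become relatively clopen. After that, finite extensions suffice.

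The first two lemmata are used again in Section \ref{s:RevMath}, so we prove them in any countable model $(M,Z)$ of $B\Sigma_2$. For the present section one may take $M=\omega$. In $M$, ``computable'' means $\Delta_1$, ``finite'' means coded in $M$, and a $\Pi^0_1$ class is ``non-empty'' if its defining tree is infinite. We use H\'ajek's formalized Low Basis Theorem \cite{Hajek}: every infinite $Z$-computable binary tree has a path $G$ with $(G\oplus Z)'\leq_T Z'$, and then $(M,G\oplus Z)\models B\Sigma_2$.

\begin{lemma}[$B\Sigma_2$]\label{lem:Lusin}
Given $Z$ and $c$, there are $W\geq_T Z$ with $W'\leq_T Z'$, uniformly $W$-computable trees $S_i$, a $Z'$-computable sequence of numbers $m_i\geq i$, and a $Z'$-computable tree $L$ such that:
\begin{enumerate}
\item every non-empty $\Pi^{0,Z}_1$ class of $k$-tuples of trees contains a tuple of $S_i$'s, whose indices are computed from $k$ and an index of the class;
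\item $|L(h)|\geq(1-2^{-c})2^h$ for all $h$;
\item if $E\subseteq S_i$ is a stem of height at least $m_i$, then every stem $E'\sqsupseteq E$ contained in $L$ is contained in $S_i$.
\end{enumerate}
For $M=\omega$, all these objects and $W'$ are computed uniformly from $Z'$ and $c$.
\end{lemma}

\begin{proof}
List the $\Pi^{0,Z}_1$ classes by uniformly $Z$-computable non-empty trees. To each finite tree on the list add all extensions of its longest nodes. The resulting trees are infinite and still uniformly $Z$-computable. The sets $\bigoplus_e W_e$, where $W_e$ is a path on the $e$-th tree, form a non-empty $\Pi^{0,Z}_1$ class. Take a member that is low relative to $Z$, and let $W$ be its join with $Z$. Let $S_{\langle e,j\rangle}$ be the largest tree contained in the $j$-th column of $W_e$. This gives (1).

The density $d_i(h)=2^{-h}|S_i(h)|$ is non-increasing in $h$. Let $m_i$ be the least $m\geq i$ such that
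$$
d_i(h)>d_i(m)-2^{-i-c-1}\quad\text{for all }h\geq m.
$$
Such an $m$ exists. Indeed, by $I\Sigma_1$ relative to $W$ there is a largest $t$ such that $d_i(m)\leq 1-t2^{-i-c-1}$ for some $m$, and any such $m\geq i$ will do. The sequence $(m_i)$ is computable in $W'$. Put
$$
L=\{\tau:\text{for all } i \text{ with } m_i\leq|\tau|,\ \tau\uh m_i\in S_i\to\tau\in S_i\}.
$$
This is a $Z'$-computable tree satisfying (3). The $i$-th requirement excludes at most a fraction $2^{-i-c-1}$ of each level, which gives (2). The uniformity is that of the usual proof of the Low Basis Theorem.
\end{proof}

Fix these objects. A stem $E$ \emph{refutes} $e$ if there is an $i$ such that $m_i\leq\hgt(E)$, $E\subseteq S_i$, and no stem $E'\sqsupseteq E$ in $S_i$ has $\Phi_e^{E'\oplus Z}(e)\da$. It \emph{decides} $e$ (over $Z$) if it refutes $e$ or $\Phi_e^{E\oplus Z}(e)\da$. Both relations are $Z'$-computable, since $i\le m_i$ and $W'\leq_T Z'$. By Lemma \ref{lem:Lusin}(3) they persist under extensions inside $L$, and $\Phi_e^{P\oplus Z}(e)$ diverges if a level of a pruned tree $P\subseteq L$ refutes $e$. So for pruned $P\subseteq L$,
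\begin{equation}\label{eq:GL}
\text{if each $e$ is decided by some level of $P$, then }(P\oplus Z)'\leq_T P\oplus Z'.
\end{equation}
The reduction simply searches for such a level.

The next lemma decides many computations in one step, without the Lebesgue Density Theorem. For a stem $F$, a tree $S$ and $h\geq\hgt(F)$, define the \emph{box}
$$
B_h(S)=\prod_{\sigma\in F}S_\sigma(h).
$$
Let $\lambda$ be the uniform probability measure on $B_h(2^{<\omega})$.

\begin{lemma}[$B\Sigma_2$]\label{lem:block}
Let $R$ be a tree each of whose levels is coded, $F\subseteq R$ a stem, and $\delta>0$ a rational with $\lambda(B_h(R))\geq\delta$ for all $h\geq\hgt(F)$. Then for every $a$, some stem $E\sqsupseteq F$ in $R$ decides all $e<a$.
\end{lemma}

\begin{proof}
For $k\leq a+1$, call a tree \emph{$k$-poor} if it contains no stem $E\sqsupseteq F$ such that $\Phi_e^{E\oplus Z}(e)\da$ for at least $k$ numbers $e<a$. Every tree is $(a+1)$-poor. A $0$-poor tree does not contain $F$, so its boxes are empty. Put
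$$
\epsilon_k=\Bigl(\frac{\delta}{a+1}\Bigr)^{a+1-k}.
$$
Let $\varphi(k,N,h)$ say that there are $k$-poor trees $A_0,\dots,A_{N-1}\subseteq2^{\leq h}$ with $\lambda(\bigcup_{j<N}B_h(A_j))\geq N\epsilon_k$. This relation is $Z$-computable. If it fails at $h$ then it fails at all larger levels, because the measure of a union of boxes does not increase with $h$.

Let $N_k$ be the largest $N$ such that $\varphi(k,N,h)$ holds for all $h\geq\hgt(F)$. Then $N_k\leq1/\epsilon_k$ and $N_{a+1}=1$, and the sequence $(N_k)$ exists by bounded $\Pi_1$ comprehension. By Lemma \ref{lem:Lusin}(1) we can select, for each $k$, $N_k$ many $k$-poor trees $S_i$ whose boxes have union of measure at least $N_k\epsilon_k$ at every level. By $B\Sigma_2$, fix $h$ such that $h\geq m_i$ for every selected $i$, and $\varphi(k,N_k+1,h)$ fails for every $k$. Let $U_k$ be the union of the level $h$ boxes of the trees selected for $k$. By the choice of $h$,
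\begin{equation}\label{eq:maximal}
\lambda(B_h(A)\setminus U_k)<\epsilon_k\quad\text{for every $k$-poor tree }A\subseteq 2^{\leq h}.
\end{equation}

Now $U_0$ is empty and $U_{a+1}$ is the whole space. So there is $k\leq a$ such that $B_h(R)\cap(U_{k+1}\setminus U_k)$ has measure at least $\delta/(a+1)$. As $U_{k+1}$ is a union of at most $1/\epsilon_{k+1}$ boxes, some $S_i$ selected for $k+1$ satisfies
$$
\lambda(B_h(R\cap S_i)\setminus U_k)\geq\frac{\delta\epsilon_{k+1}}{a+1}=\epsilon_k.
$$
Let $A$ be the downward closure of $(R\cap S_i)(h)$. By \eqref{eq:maximal}, $A$ contains a stem $E\sqsupseteq F$ on which at least $k$ of the computations converge. Extending $E$ inside $A$, we may assume $\hgt(E)=h$. Since $S_i$ is $(k+1)$-poor, no extension of $E$ in $S_i$ makes another of the computations converge. So $E$ refutes the remaining $e<a$.
\end{proof}

For the rest of this section $M=\omega$. We come to the main theorem.

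\begin{theorem}\label{thm:main}
Let $T$ be a positive tree and $\mathcal C$ a countable family of finite choice problems. Then $T$ has a perfect subtree $P$ such that:
\begin{enumerate}
\item $\omega_1^P=\CK$, and $P^{(\alpha)}\equiv_T P\oplus\emptyset^{(\alpha)}$ for all $\alpha<\CK$;
\item for all $C\in\mathcal C$ and $\alpha<\CK$, if $P^{(\alpha)}$ computes a solution of $C$, then $X\oplus\emptyset^{(\alpha)}$ computes a solution of $C$ for almost every $X$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $(H_a:a\in\mathcal O)$ be the usual $H$-sets. Fix also sets $Z_0,Z_1,\dots$ with $Z_{n+1}'\leq_T Z_n$ for all $n$ and $\mathcal O\not\leq_T Z_0$. Sequences with the first property exist by Harrison \cite{Harrison}. They form an arithmetical class, so Gandy's basis theorem gives one with the second property too. Let $\mathcal Z$ be the family of all $H_a$ and $Z_n$.

Choose $c$ with $2^{2-c}<\mu([T])$. Apply Lemma \ref{lem:Lusin} to each $H_a$ with the constant $c+a$, and to each $Z_n$ with the constant $c+n$. The intersection $T^*$ of $T$ with all the resulting trees $L$ is positive. Hence
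$$
R=\{\sigma:\mu([T^*_\sigma])>0\}
$$
is a solid subtree of $T^*$. Let $\mathcal K$ be the compact space of pruned subtrees of $R$. Its basic open sets are $\mathcal K_F=\{P:P(\hgt(F))=F\}$, for stems $F\subseteq R$. We show that comeager many $P\in\mathcal K$ are as required.

As $R$ is perfect, comeager many $P$ are perfect. As $R$ is solid, Lemma \ref{lem:block} applies to every stem in $R$. So for each $Z\in\mathcal Z$, comeager many $P$ satisfy the hypothesis of \eqref{eq:GL}.

The main step is the following lemma. Asking which outputs occur in \emph{every} sufficiently large tree is an idea from \cite{CLWY}. The random stopping time is a variant of the ``fireworks'' method, see \cite{RS}.

\begin{lemma}\label{lem:transfer}
Let $Z\in\mathcal Z$ and let $C$ be a finite choice problem. If $P\oplus Z$ computes a solution of $C$ for non-meager many $P\in\mathcal K$, then $X\oplus Z$ computes a solution for almost every $X$.
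\end{lemma}

\begin{proof}
There are a functional $\Phi$ and a stem $F\subseteq R$ such that the trees $P$ for which $\Phi^{P\oplus Z}$ is a solution are dense in $\mathcal K_F$. So for every $n$ and every stem $E\sqsupseteq F$ in $R$:
\begin{enumerate}
\item[(a)] if $\Phi^{E\oplus Z}(n)\da=v$ then $v\in C_n$;
\item[(b)] $\Phi^{E'\oplus Z}(n)\da$ for some stem $E'\sqsupseteq E$ in $R$.
\end{enumerate}

Let $K\geq1$. A tree $S$ is \emph{$K$-thick over $E$ at $h$} if, for each $\tau\in E$, at most a fraction $1/K$ of the extensions of $\tau$ of length $h$ lie outside $S$. A pair $(h,v)$ with $h>\hgt(E)$ is an \emph{$(n,K)$-certificate} for $E$ if every tree $S\subseteq2^{\leq h}$ that is $K$-thick over $E$ at $h$ contains a stem $E'\sqsupseteq E$ with $\Phi^{E'\oplus Z}(n)\da=v$. This is a $Z$-computable relation. We need two facts about a stem $E\sqsupseteq F$ in $R$.
\begin{enumerate}
\item[(c)] If $(h,v)$ is an $(n,K)$-certificate for $E$ and $v\notin C_n$, then $R$ is not $K$-thick over $E$ at $h$.
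\item[(d)] If $2^{|\tau|}\mu([R_\tau])>|C_n|/K$ for all $\tau\in E$, then $E$ has an $(n,K)$-certificate.
\end{enumerate}

Fact (c) follows from (a). For (d), suppose that there is no certificate. For each $v\in C_n$, consider the trees that are $K$-thick over $E$ at all levels and contain no $E'\sqsupseteq E$ with $\Phi^{E'\oplus Z}(n)\da=v$. By K\"onig's Lemma they form a non-empty $\Pi^{0,Z}_1$ class, so one of them is some $S_{i(v)}$. By the hypothesis of (d), each $\tau\in E$ extends to a common path of $R$ and all the $S_{i(v)}$. So some stem $E_1\sqsupseteq E$ lies in all these trees and has height at least every $m_{i(v)}$. By (a) and (b), some $E'\sqsupseteq E_1$ in $R$ yields a value $v\in C_n$ on input $n$. But $E'\subseteq S_{i(v)}$ by Lemma \ref{lem:Lusin}(3), a contradiction.

We now describe a probabilistic algorithm with oracle $Z$. For each $\sigma\in F$ choose a real $x_\sigma$ extending $\sigma$, uniformly and independently. Write $\bar x\uh h$ for the stem $\{x_\sigma\uh h:\sigma\in F\}$. For fixed $n$ and $K$, put $E_0=F$. Given $E_j$, search for an $(n,K)$-certificate for it. If $(h_j,v_j)$ is the first one found, put $E_{j+1}=\bar x\uh h_j$. Consider the events
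\begin{align*}
B_j&:\quad E_j\subseteq R,\text{ and $v_j$ is defined and not in $C_n$};\\
D_j&:\quad E_j\subseteq R,\text{ and $E_{j+1}$ is defined and not contained in $R$}.
\end{align*}
Whether $E_j=E$ depends only on $\bar x\uh\hgt(E)$, and $E_j$ determines $(h_j,v_j)$. Conditional on $E_j=E$, the later bits of $\bar x$ are therefore still uniform, and (c) gives $\Pr(D_j)\geq\Pr(B_j)/K$. The events $D_j$ are pairwise disjoint. Hence
\begin{equation}\label{eq:budget}
\sum_j\Pr(B_j)\leq K.
\end{equation}

Call $\bar x$ \emph{good} if each $x_\sigma$ is a path of $R$ at which $[R]$ has density $1$. By the Lebesgue Density Theorem this has some probability $\gamma>0$. For good $\bar x$ the numbers $2^h\mu([R_{x_\sigma\uh h}])$ are positive and tend to $1$, so they have a positive lower bound. By (d), for each $n$ there is then a $K$ for which all the $v_j$ are defined.

Fix $d$ with $2^{1-d}<\gamma$. For each pair $(n,K)$ choose $j(n,K)<2^{n+2K+d}$ uniformly, and independently of $\bar x$. By \eqref{eq:budget}, the event $B_{j(n,K)}$ belonging to $(n,K)$ has probability at most $K2^{-n-2K-d}\leq2^{-n-K-d}$. These bounds sum to $2^{1-d}$. So with positive probability $\bar x$ is good and none of these events occurs.

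On input $n$, the algorithm runs the processes for all $K$ in parallel and outputs the first value $v_{j(n,K)}$ to appear. In the situation just described some value appears, and any value that appears is in $C_n$. So $X\oplus Z$ computes a solution for a positive set of $X$. By the zero-one law it does so for almost every $X$.
\end{proof}

By the Baire Category Theorem, fix a perfect $P\in\mathcal K$ with the following two properties for all $Z\in\mathcal Z$. First, the hypothesis of \eqref{eq:GL} holds. Second, if $C$ is in $\mathcal C$ or is the problem $C_n=\{\mathcal O(n)\}$, then $P\oplus Z$ computes a solution of $C$ only if almost every $X\oplus Z$ does.

The reduction $(P\oplus H_a)'\leq_T P\oplus H_a'$ is uniform in $a\in\mathcal O$, because Lemma \ref{lem:Lusin} is uniform and the constant $c+a$ is computed from $a$. Effective transfinite recursion now gives $H_a^P\leq_T P\oplus H_a$ uniformly in $a\in\mathcal O$: use this reduction at successors and take joins at limits. Thus $P^{(\alpha)}\equiv_T P\oplus\emptyset^{(\alpha)}$ for all $\alpha<\CK$, and (2) follows.

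It remains to show $\omega_1^P=\CK$. By \eqref{eq:GL}, $(P\oplus Z_{n+1})'\leq_T P\oplus Z_n$ for all $n$. We claim, by induction on $a\in\mathcal O^P$, that $H_a^P\leq_T P\oplus Z_n$ for all $n$. The base and successor steps are immediate. At a limit $a$ we argue as in Enderton and Putnam \cite{EP}. The earlier sets $H_b^P$ are uniformly $\Pi^{0,P}_2$ singletons, and each is computable in $A=P\oplus Z_{n+2}$. So $A''$ finds $A$-indices for them, and $H_a^P\leq_T A''\leq_T P\oplus Z_n$.

Hence $P\oplus Z_0$ computes every set hyperarithmetic in $P$. By Sacks' theorem that non-trivial upper cones are null, relativized to $Z_0$, almost no $X\oplus Z_0$ computes $\mathcal O$. So $P\oplus Z_0$ does not either. Therefore $\mathcal O$ is not hyperarithmetic in $P$, and $\omega_1^P=\CK$ by Spector's criterion.
\end{proof}

The theorem yields an exact characterization.

\begin{corollary}\label{cor:exact}
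For a finite choice problem $C$ and $\alpha<\CK$, the following are equivalent:
\begin{enumerate}
\item there is a positive set such that the $\alpha$-th jump of each of its perfect subsets computes a solution of $C$;
\item $X^{(\alpha)}$ computes a solution of $C$ for almost every $X$.
\end{enumerate}
The same equivalence holds for hyperarithmetic reducibility.
\end{corollary}

\begin{proof}
For (1) $\Rightarrow$ (2), apply Theorem \ref{thm:main} to a positive closed subset. For the converse, take the set of all $X$ as in (2), and note that a perfect tree computes its leftmost path. The last statement follows in the same way, using $\omega_1^P=\CK$.
\end{proof}

Recall from Bienvenu and Porter \cite{BP} that a non-empty $\Pi^0_1$ class $\mathcal D$ is \emph{deep} if $\sum\{\mathbf M(\sigma):\sigma=Y\uh n\text{ for some }Y\in\mathcal D\}\leq2^{-g(n)}$ for all $n$. Here $\mathbf M$ is the universal semimeasure and $g$ is some computable, non-decreasing, unbounded function.

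\begin{corollary}\label{cor:avoid}
Given a set $A$, every positive tree has a perfect subtree $P$ such that for all $\alpha<\CK$:
\begin{enumerate}
\item $A\leq_T P^{(\alpha)}$ only if $A\leq_T\emptyset^{(\alpha)}$, and $A$ is hyperarithmetic in $P$ only if $A$ is hyperarithmetic;
\item $P^{(\alpha)}$ is not of PA degree relative to $\emptyset^{(\alpha)}$;
\item $P$ computes no member of any deep $\Pi^0_1$ class.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:main} to the following countably many problems. For (1) take $C_n=\{A(n)\}$ and use Sacks' theorem. For (2) take $C_n=\{v<2:v\neq\Phi_n^{\emptyset^{(\alpha)}}(n)\}$ and use the relativized theorem of Jockusch and Soare \cite{JS} that the PA degrees are null.

For (3) take $C_n=\{Y\uh n:Y\in\mathcal D\}$ for each deep $\mathcal D$. If $P$ computes a member of $\mathcal D$, then a single functional computes solutions from a positive set of oracles. Compute $n_k$ with $g(n_k)\geq k$. Consider the machine that picks $k\geq 1$ with probability $1/(k(k+1))$ and prints the output of that functional on $n_k$, using a random oracle. It shows that $\mathbf M(C_{n_k})\geq\gamma/(k(k+1))$ for a constant $\gamma>0$. This contradicts $\mathbf M(C_{n_k})\leq2^{-k}$.
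\end{proof}

One would like to extend Theorem \ref{thm:main} to arbitrary sets $C_n$, to arbitrary closed classes in place of $\prod_nC_n$, or to positive subtrees. All three extensions are false, already for $\alpha=0$.

\begin{proposition}\label{prp:sharp}
There is a positive tree $T$ with the following properties.
\begin{enumerate}
\item For some sequence of infinite sets, every perfect subtree of $T$ computes a choice function, but almost no oracle does.
\item For some closed $\mathcal D\subseteq3^\omega$, every perfect subtree of $T$ computes a member of $\mathcal D$, but almost no oracle does.
\item For some finite choice problem, every positive perfect subtree of $T$ computes a solution, but almost no oracle does.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix an enumeration $(\emptyset'_s)$ of $\emptyset'$ in which each $k\in\emptyset'$ enters at a stage $s_k\geq3k$. Mark each pair $(k,\sigma)$ with $k\in\emptyset'$ and $|\sigma|=s_k$ independently with probability $2^{-k-3}$. Let $T$ consist of the strings with no initial segment occurring in a marked pair. The expected measure of $2^\omega\setminus[T]$ is at most $1/4$, so $T$ is positive with positive probability. Put
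$$
A_0=\{(k,D):k\in\emptyset',\ D\subseteq T(s_k),\ |D|=4^k\},\qquad A_1=\{\emptyset'\uh k:k\in\omega\}.
$$
A fixed pair $(k,D)$ lies in $A_0$ with probability at most $(1-2^{-k-3})^{4^k}$, which tends to $0$ as $k\to\infty$. Each $k$ occurs in only finitely many members of $A_0$. So a fixed infinite set is contained in $A_0$ with probability $0$. By Fubini's theorem we can fix a positive $T$ such that almost no oracle computes an infinite subset of $A_0$. Since almost no oracle computes $\emptyset'$, almost no oracle computes an infinite subset of $A=A_0\oplus A_1$.

(1) Let $P\subseteq T$ be perfect. If $|P(s_k)|\geq4^k$ for infinitely many $k\in\emptyset'$, then $P$ computes an infinite subset of $A_0$. Otherwise, for all but finitely many $k\in\emptyset'$, $s_k$ is below the first level at which $P$ has at least $4^k$ nodes. Then $P$ computes $\emptyset'$ and $A_1$. So the sets $\{x\in A:x>n\}$ are as required.

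(2) For a perfect $P\subseteq T$, let $l_0=0$, and let $l_{t+1}$ be the least level at which each node of $P(l_t)$ has at least two extensions in $P$. Code $P$ by the concatenation of the words $u_t2w_t$. Here $u_t=\emptyset'_{l_t}\uh l_t$, and $w_t$ is the characteristic string of $P(l_t)$, of length $2^{l_t}$. Let $\mathcal D$ be the closure of the set of these codes. Each perfect $P\subseteq T$ computes its own code.

A member of $\mathcal D$ with infinitely many $2$'s computes a perfect subtree of $T$. Any other member consists of finitely many complete words followed by a limit of strings $\emptyset'_l\uh l$ with $l\to\infty$, so it computes $\emptyset'$. By (1), almost no oracle does either of these things.

(3) If $P\subseteq T$ is positive then $|P(s_k)|\geq\mu([P])8^k\geq 4^k$ for all large $k\in\emptyset'$. In particular this applies to $T$. Let $(k_n)$ be a computable one-to-one list of the cofinitely many $k\in\emptyset'$ that occur in $A_0$. Let $C_n$ be the set of pairs in $A_0$ with first coordinate $k_n$. Every positive perfect subtree computes a solution, and every solution computes an infinite subset of $A_0$.
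\end{proof}

Positive subtrees do stay weak when the sizes $|C_n|$ are bounded. The next result contains the theorem of Barmpalias and Wang, which concerns the problems in Corollary \ref{cor:avoid}(1) and (2) for $\alpha=0$. The proof adapts their forcing.

\begin{theorem}\label{thm:positive}
Let $T$ be a positive tree and $\epsilon>0$. Let $\mathcal C$ be a countable family of finite choice problems $C$, each with $\sup_n|C_n|<\infty$ and with no computable solution. Then $T$ has a positive perfect subtree $P$ with $\mu([P])>\mu([T])-\epsilon$ which computes no solution of any $C\in\mathcal C$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:Lusin} with $Z=\emptyset$ and large $c$, and take a solid $R\subseteq T\cap L$ with $\mu([R])>\mu([T])-\epsilon$. For a stem $F$, let $N_F$ be the clopen set it generates. A \emph{condition} is a pair $(F,q)$, where $F\subseteq R$ is a stem and $q<\mu([R]\cap N_F)$ is rational. A condition $(E,r)$ extends $(F,q)$ if $E\sqsupseteq F$ and $r\geq q$.

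Replacing $F$ by all its extensions in $R$ at a high level gives a condition in which every node of $F$ has split. A descending sequence of conditions that does this infinitely often determines a perfect $P\subseteq R$, with $\mu([P])\geq q$ for each $q$ in the sequence. We begin at the root with some $q>\max\{0,\mu([T])-\epsilon\}$. Given $(F,q)$, a functional $\Phi$, and $C\in\mathcal C$ with all $|C_n|\leq k$, it suffices to find an extension ensuring that $\Phi^P$ is not a solution.

Let $\gamma=\mu([R]\cap N_F)$. Choose a rational $\eta>0$ such that $(k+2)\eta$ is less than $\gamma-q$ and less than $\mu([R_\sigma])$ for each $\sigma\in F$. Choose a clopen $G$ with $[R]\cap N_F\subseteq G\subseteq N_F$ and $\mu(G\setminus[R])<\eta$. Put $r=\mu(G)-(k+1)\eta$, so that $r>q+\eta$. Call a stem $E\sqsupseteq F$ \emph{large} if $\mu(G\cap N_E)\geq r$. If $E\subseteq R$ is large then $(E,q)$ is a condition.

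Call $v$ \emph{unavoidable at $n$} if every tree $S$ with $\mu(G\setminus[S])\leq\eta$ contains a large stem $E$ with $\Phi^E(n)\da=v$. By compactness this relation is c.e. If some $v\notin C_n$ is unavoidable at some $n$, then taking $S=R$ gives the desired extension $(E,q)$.

Otherwise, as $C$ has no computable solution, there is an $n$ at which no value is unavoidable. For each $v\in C_n$, Lemma \ref{lem:Lusin}(1) gives a tree $S_{i(v)}$ witnessing this. Let $S=R\cap\bigcap_vS_{i(v)}$. Then $\mu(G\setminus[S])<(k+1)\eta$, so $\mu(G\cap[S])>r$ and $S$ has a path through each $\sigma\in F$. Let $E$ consist of the nodes of $S$ above $F$ at some level beyond $\hgt(F)$ and all $m_{i(v)}$. Then $(E,r)$ is a condition extending $(F,q)$. Any resulting $P$ has $[P]\subseteq G$ and $\mu([P])\geq r$. So all its levels beyond $E$ are large, and by Lemma \ref{lem:Lusin}(3) they lie in every $S_{i(v)}$. Hence $\Phi^P(n)$ does not converge to a member of $C_n$.
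\end{proof}

\section{Perfect Subtrees and Reverse Mathematics}\label{s:RevMath}

In second order arithmetic, call a definable tree \emph{positive} if there is a rational $\delta>0$ such that, for every $h$, the tree includes a finite set of at least $\delta2^h$ strings of length $h$. For $n\geq2$ consider the principle
$$
\Perf_n:\quad\text{every positive $\Delta^0_n$ tree has a perfect subtree.}
$$
Set parameters are allowed, and the subtree must exist as a set. Over $\RCA$, $\Perf_2$ is equivalent to the statement that every positive $\Pi^0_2$ set has a perfect subset; see \cite[Section 3]{CLWY}, which relies on Avigad, Dean and Rute \cite{ADR}.

Chong, Li, Wang and Yang showed that this statement implies the tree pigeonhole principle $\TT^1$, and asked whether it implies $I\Sigma^0_2$. They also showed that the form of the Lebesgue Density Theorem needed to apply their forcing to $\emptyset'$-computable trees is equivalent to $I\Sigma_2$. Two consequences of $\Perf_2$ are known to be $\Pi^1_1$-conservative over $\RCA+B\Sigma^0_2$. These are the existence of $2$-random reals, by Conidis and Slaman \cite{CS}, and $\TT^1$, by a recent theorem of Patey \cite{Patey}.

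We start with the lower bound, whose proof is that of \cite[Proposition 3.2]{ADR}.

\begin{proposition}[$\RCA$]\label{prp:bounding}
$\Perf_n$ implies $B\Sigma^0_n$.
\end{proposition}

\begin{proof}
By induction in the metatheory we may assume $B\Sigma^0_{n-1}$. Suppose that $\forall x<a\,\exists y\,\varphi(x,y)$ with $\varphi\in\Pi^0_{n-1}$, and that the witnesses cannot be bounded. Fix $k$ with $2^k\geq a$. Let $T$ consist of the strings of length less than $k$, and the strings $\sigma$ whose first $k$ bits code some $x<a$ with $\neg\varphi(x,y)$ for all $y<|\sigma|$. This is a $\Sigma^0_{n-1}$ tree, and it is positive with $\delta=2^{-k}$. In a perfect subtree, a node of length $k$ has extensions of every length. So it codes an $x<a$ with no witness, a contradiction.
\end{proof}

For the upper bound, we compute the jump of a solution from a set that preserves $B\Sigma_1$, and decide computations in blocks. This general plan is standard; see \cite{Belanger,FKWY,Patey}. What makes it work here is Lemma \ref{lem:block}.

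Let $M\models I\Sigma_1$ be countable, $X\subseteq M$ and $k\geq1$. As usual, $B\Sigma_k$ includes $\Delta_0$ induction. We use the following facts. The first two are standard, and the third is due to Simpson and Smith \cite{SS}.
\begin{enumerate}
\item[(F1)] If $(M,X)\models B\Sigma_k$ and $Y\leq_T X$, then $(M,Y)\models B\Sigma_k$ and all initial segments of $Y$ are coded in $M$.
\item[(F2)] Suppose $(M,X)\models B\Sigma_1$. Then $(M,X)\models B\Sigma_{k+1}$ if and only if $(M,X')\models B\Sigma_k$. In that case the $\Delta_{k+1}(X)$ sets are the $\Delta_k(X')$ sets.
\item[(F3)] If $(M,X)\models B\Sigma_1$, then every infinite $X$-computable binary tree has a path $G$ with $(M,X\oplus G)\models B\Sigma_1$.
\end{enumerate}

\begin{theorem}\label{thm:conservation}
For every $n\geq2$, $\WKL+\Perf_n$ is $\Pi^1_1$-conservative over $\RCA+B\Sigma^0_n$.
\end{theorem}

\begin{proof}
We first show how to add one perfect subtree.

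\begin{lemma}\label{lem:extension}
Let $(M,Z)\models B\Sigma_n$ be countable and let $T$ be a positive $\Delta_n(Z)$ tree. Then $T$ has a perfect subtree $P$ with $(M,P\oplus Z)\models B\Sigma_n$.
\end{lemma}

\begin{proof}
By (F2), $(M,Z^{(j)})\models B\Sigma_{n-j}$ for $j\leq n-1$, and $T\leq_T Z^{(n-1)}$. Apply Lemma \ref{lem:Lusin} to each $Z^{(j)}$ with $j\leq n-2$, with a sufficiently large $c\in M$. The intersection $T^*$ of $T$ with the resulting trees $L$ is computable in $Z^{(n-1)}$, and there is a rational $\delta>0$ with $|T^*(h)|\geq\delta2^h$ for all $h$.

Next we prune $T^*$ in the manner of Ku\v cera \cite{Kucera}. Put $\rho(\sigma)=\delta4^{-|\sigma|-1}$, so that any finite sum of values of $\rho$ is at most $\delta/2$. Given $h$, choose $A\subseteq T^*(h)$ maximizing
$$
2^{-h}|A|-\sum\{\rho(\sigma):\sigma\text{ is an initial segment of a member of }A\}.
$$
The maximum is at least $\delta/2$, so $A\neq\emptyset$. Each initial segment $\sigma$ of a member of $A$ has at least $\rho(\sigma)2^h$ extensions in $A$, since otherwise deleting them would increase the expression. So the downward closure $U$ of $A$ satisfies
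\begin{equation}\label{eq:Kucera}
|U_\sigma(l)|\geq\rho(\sigma)2^l\quad\text{for all $\sigma\in U$ and $|\sigma|\leq l\leq h$.}
\end{equation}
Thus the non-empty subtrees of $T^*$ satisfying \eqref{eq:Kucera} for all $h$ form a non-empty $\Pi^0_1$ class relative to $Z^{(n-1)}$. By (F3) it has a member $R$ such that $(M,Y)\models B\Sigma_1$, where $Y=R\oplus Z^{(n-1)}$. The levels of $R$ are coded by (F1). By \eqref{eq:Kucera}, Lemma \ref{lem:block} applies to every stem $F\subseteq R$, with the lower bound $\prod_{\sigma\in F}\rho(\sigma)$.

For a stem $F\subseteq R$, let $g(F)$ be the stem $E\sqsupseteq F$ in $R$ with least code such that
\begin{enumerate}
\item each node of $F$ has at least two extensions in $E$;
\item for each $j\leq n-2$, $E$ decides every $e<\hgt(F)$ over $Z^{(j)}$.
\end{enumerate}
Such an $E$ exists. Use \eqref{eq:Kucera} to split the nodes of $F$, and then apply Lemma \ref{lem:block} once for each $j$. There are only standardly many $j$, and decisions persist inside $R$. Conditions (1) and (2) are $Y$-computable, so $g$ is a $Y$-computable function defined on all stems in $R$.

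Let $F_0$ consist of the empty string, and let $F_{s+1}=g(F_s)$, for all $s$ such that the sequence $(F_0,\dots,F_s)$ is coded in $M$. These $s$ may form a proper cut. Nevertheless the heights of the $F_s$ are cofinal in $M$. Indeed, given $b$, the restriction of $g$ to stems of height at most $b$ is coded in $M$, by $B\Sigma_1$ relative to $Y$. We can iterate this finite function in $M$ until the height exceeds $b$, which takes at most $b+1$ steps.

Let $P$ be the downward closure of $\bigcup_sF_s$. Each level $P(h)$ can be read off from any $F_s$ of height at least $h$, so $P\leq_T Y$. By (1), $P$ is a perfect subtree of $R$. By (2) and \eqref{eq:GL},
$$
(P\oplus Z^{(j)})'\leq_T P\oplus Z^{(j+1)}\quad\text{for all }j\leq n-2.
$$
Now $(M,P\oplus Z^{(n-1)})\models B\Sigma_1$ by (F1). By (F1) and (F2) we obtain $(M,P\oplus Z^{(j)})\models B\Sigma_{n-j}$ successively for $j=n-2,\dots,0$.
\end{proof}

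Suppose that $\RCA+B\Sigma^0_n$ does not prove $\forall X\,\psi(X)$, where $\psi$ is arithmetical. Take a countable $(M,X_0)\models B\Sigma_n+\neg\psi(X_0)$. Lemma \ref{lem:extension} lets us add a solution to any instance of $\Perf_n$ while preserving $B\Sigma_n$. The Low Basis Theorem, with (F1) and (F2), does the same for weak K\"onig's lemma. So we can build a chain $X_0\leq_T X_1\leq_T\cdots$ of subsets of $M$, each satisfying $B\Sigma_n$, in which every instance arising at some stage is solved at a later one. The sets computable in some $X_t$ form a model of $\WKL+\Perf_n$ in which $\neg\psi(X_0)$ holds.
\end{proof}

\begin{corollary}
For $n\geq2$, $\RCA+\Perf_n$ and $\RCA+B\Sigma^0_n$ have the same $\Pi^1_1$ consequences. In particular, the statement that every positive $\Pi^0_2$ set has a perfect subset does not imply $I\Sigma^0_2$ over $\WKL$.
\end{corollary}

\begin{proof}
Combine Proposition \ref{prp:bounding} and Theorem \ref{thm:conservation} with the fact that $B\Sigma_2$ does not prove $I\Sigma_2$ \cite{HP}.
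\end{proof}

The case $n=2$ also gives another proof of Patey's conservation theorem for $\TT^1$, by \cite[Proposition 3.1]{CLWY}.

Asking for a positive subtree changes the picture completely. The following observation combines two known themes: regularity of measure yields highness \cite{DS}, and highness yields induction \cite{HoJS}.

\begin{proposition}[$\RCA$]\label{prp:full}
If every positive $\Delta^0_2$ tree has a positive perfect subtree, then $B\Sigma^0_n$ holds for every $n$.
\end{proposition}

\begin{proof}
We have $B\Sigma^0_2$ by Proposition \ref{prp:bounding}. Fix $X$ and an $X'$-computable enumeration of $X''$. Partition $\mathbb N$ computably into intervals $I_{e,s}$ of size $e+2$. Let $T$ consist of the strings that are not constantly $0$ on any $I_{e,s}$ in their domain for which $e$ enters $X''$ at stage $s$. Then $T$ is a $\Delta^{0,X}_2$ tree with $|T(h)|\geq2^{h-1}$ for all $h$. Let $P\subseteq T$ be perfect with $|P(h)|\geq\delta2^h$ for all $h$, where $\delta>0$.

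The sets $D_e=\{s:\text{no node of $P$ is constantly $0$ on $I_{e,s}$}\}$ are uniformly $P$-computable, because $P$ is pruned. If $D_e$ has $N$ distinct elements then $\delta\leq(1-2^{-e-2})^N$. So $D_e$ is finite by $I\Sigma^0_1$, and $P'$ computes a bound for it. If $e$ enters $X''$ at stage $s$ then $s\in D_e$. Hence $X''\leq_T(X\oplus P)'$. By (F1) and (F2), for $n\geq 2$, $B\Sigma_n$ relative to $X\oplus P$ implies $B\Sigma_{n+1}$ relative to $X$. The result follows by induction in the metatheory.
\end{proof}

In the standard model with $X=\emptyset$, this proof gives a positive tree whose positive perfect subtrees all satisfy $P'\geq_T\emptyset''$. For such $P$ we have $P\oplus\emptyset''\leq_T P'<_T P''$. So Theorem \ref{thm:main}(1) also fails for positive subtrees.

\section{Questions}\label{s:questions}

Corollary \ref{cor:exact} settles the case of finite choice problems for perfect subtrees. For positive perfect subtrees there is a gap between Proposition \ref{prp:sharp}(3) and Theorem \ref{thm:positive}.

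\begin{question}
For which finite choice problems is there a positive tree all of whose positive perfect subtrees compute a solution?
\end{question}

Our method does not make different paths of $P$ random relative to each other, as in the form of Mycielski's theorem studied in \cite{HJS}.

\begin{question}
Can Theorem \ref{thm:main} be strengthened so that the join of any finitely many distinct paths of $P$ is Martin-L\"of random?
\end{question}

\end{document}
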